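\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newcommand\supp{\mathrm{supp}}
\newcommand\E{\mathbb{E}}

\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{example}{\sc Example}
\newtheorem*{continuance}{Continuation of Example 1}
\newtheorem*{properties}{\sc Properties}

\begin{document}

\title{Rotating teams across good and bad games:\\ a short proof of the optimal reactive assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Teams that cooperate in useful ways (``good games'') may also collude in harmful ones (``bad games''). Bendor, Bolte, Immorlica, and Jackson characterize how a designer should move teams between tasks when the gains from bad games are needed to sustain cooperation in good games. We give a short, self-contained proof of their characterization. A single steady-state identity writes the excess time that a cooperating team spends on the bad task as a sum of nonnegative terms, and the structure of an optimal assignment is read off from the vanishing of those terms. The argument also gives the length of the optimal rotation explicitly, and it covers the case in which the designer cannot see good games arrive.
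\end{abstract}

\section{Introduction}

Police officers who depend on one another in an emergency also have the means to keep one another quiet about a bribe. Both behaviors rest on the value of a continuing relationship, so an organization cannot always have the first without the second. It can, however, choose which situations a team meets and in what order.

\citet{bbij}, henceforth BBIJ, study this choice. One task generates games in which cooperation helps society, and another generates games in which it hurts. Good games alone are not valuable enough to the players to sustain cooperation, so some bad games must be tolerated as a reward. The designer may use any finite-memory random rule to move teams between the tasks. BBIJ's main result, their Proposition~4, says that an optimal rule for cooperating teams is a simple rotation. A team stays on the good task until a good game arrives, spends a nearly deterministic spell on the bad task, and returns. The spell is just long enough to make cooperation worthwhile.

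The difficulty is that the rule can condition on a long history, and a period on the bad task rewards every earlier good game at once. BBIJ handle this by modifying an arbitrary rule in stages. They pool the continuations that follow different good games, and then move the bad tasks forward in time, comparing continuation values at each stage. To turn slack incentives into a strict gain, they draw on an earlier lemma whose proof splits the Markov chain into two state-skipping chains and perturbs one of them.

Our proof leaves the given rule as it is. We add up its incentive constraints in steady state, giving a good game the weight $1-\delta^A$, where $\delta$ is the discount factor and $A$ is the time since the previous good game. With these weights the continuation values cancel. What remains is one linear constraint on when the bad task is assigned (Lemma~\ref{lem:identity}). A check of signs then bounds the share of time on the bad task from below and identifies the cases of equality (Lemma~\ref{lem:bound}). The characterization follows (Proposition~\ref{prop:main}), as does its counterpart for unobserved good games (Proposition~\ref{prop:unobs}). We use none of BBIJ's lemmas, only four of their six restrictions on payoffs, and no analysis of teams that cooperate part of the time.

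\paragraph{The Relationship to the Literature.}
The model, the two characterizations, and the intuition that rewards should come early are due to BBIJ, and theirs is the only earlier proof we know. We also keep three of their devices: indexing bad tasks by the time since the last good game, handing unneeded bad-task time to reshuffled teams, and scaling up a valuable assignment to prove the claim about non-cooperating teams. Our contribution is the identity that replaces the rest of their argument.

The pooling of incentives across games goes back to \citet{bw}, and cooperation in randomly changing stage games to \citet{rs}. Our equilibrium reasoning is the usual comparison with the worst punishment, as in \citet{abreu}. Rewards that last for a fixed window of time arise in the principal--agent model of \citet{bf19}, and \citet{bf21} study how to compensate rare, difficult tasks with frequent small rewards.

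The tools are classical. Cutting a stationary process at the returns to a set is the idea of \citet{kac}, and collecting forward-looking constraints into a backward-looking weight is the idea of \citet{mm}. The check of signs is the one behind the lemma of \citet{np} and the continuous knapsack problem \citep{dantzig}. We carry out each step directly.

\section{The Model}\label{sec:model}

We restate the part of BBIJ's model that we need. A team consists of $n$ players with discount factor $\delta\in(0,1)$. In each period it is on either the \emph{good task} $t_G$ or the \emph{bad task} $t_B$. On task $t_g$, the stage game $g\in\{G,B\}$ arrives with probability $a_g>0$, independently of the past. Otherwise there is no game, denoted $\emptyset$. In a game, the players simultaneously choose to cooperate ($C$) or not ($N$), and the team observes these choices.

\begin{properties}
In each game $g$:
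\begin{enumerate}
\item\label{p:sym} all players have the same payoff function $\pi_g(a_i,\mathbf a_{-i})$, which is symmetric in the others' actions;
\item\label{p:max} $C^n$ is the only profile that maximizes the sum of payoffs;
\item\label{p:dom} $N$ is strictly dominant;
\item\label{p:min} $\max_{a_i}\pi_g(a_i,\mathbf a_{-i})$ is minimized at $\mathbf a_{-i}=N^{n-1}$.
\end{enumerate}
\end{properties}

Actions do not affect arrivals, so we normalize $\pi_g(N,N^{n-1})=0$. The benefit of cooperation is then $c_g=\pi_g(C,C^{n-1})>0$, and the temptation to deviate is $d_g=\pi_g(N,C^{n-1})-c_g>0$. Put $c_\emptyset=0$. The three hypotheses of BBIJ's characterization amount to
\begin{equation}\label{eq:hyp}
d_B<\frac{\delta}{1-\delta}\,a_Gc_G<d_G<\frac{\delta}{1-\delta}\,a_Bc_B ,
\end{equation}
which we assume throughout.

\subsection{Reactive Assignments}

A \emph{state} lists the tasks and games of the latest $K$ periods, including the current one, and is known to the players. A \emph{reactive assignment} $m$ maps each state to a lottery over the next period's task, and so defines a finite Markov chain. The designer chooses the memory $K$. The assignment comes with a steady state $\overline m$, from which the initial state is drawn, and a reshuffling rate $r_m\in[0,1]$, which lowers the players' discount factor to $(1-r_m)\delta$. The chain may be periodic or reducible. Let $\beta(m)$ be the steady-state probability of the bad task.

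A \emph{reactive team structure} is a finitely supported distribution $\lambda$ over assignments.\footnote{The same rule may appear twice with different reshuffling rates or steady states. Padding the memory makes the copies formally distinct.} It must place a given share $q_B$ of teams on the bad task and the rest on the good task, so $\sum_m\lambda(m)\beta(m)=q_B$.

The designer \emph{observes good games} if $m$ may distinguish $(t_G,G)$ from $(t_G,\emptyset)$. Whether she observes bad games will not matter: our bounds allow an assignment to depend on them, and the assignments we construct do not.

\subsection{Cooperation and Social Value}

Teams play a subgame-perfect equilibrium that is \emph{player-optimal}, meaning that it maximizes the sum of their members' expected payoffs. An assignment is \emph{fully cooperative} if everyone plays $C$ in every game on the equilibrium path, and \emph{fully non-cooperative} if everyone plays $N$ in every such game.

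Society gains $V_G>0$ from cooperation in a good game and $V_B<0$ from cooperation in a bad game. The value $v(m)$ of an assignment is the steady-state flow of these amounts. It is zero if $m$ is fully non-cooperative, and
\[
v(m)=(1-\beta(m))\,a_GV_G+\beta(m)\,a_BV_B
\]
if $m$ is fully cooperative. We never need to compute $v$ for any other assignment. A team structure is \emph{designer-optimal} if it maximizes $\sum_m\lambda(m)v(m)$.

Let $m_G$ and $m_B$ keep teams permanently on $t_G$ and $t_B$, respectively, with reshuffling rate one. Their players are myopic, so by Property~\ref{p:dom} both are fully non-cooperative. The designer can thus cover any amount of either task at value zero.

\section{Designer-Optimal Assignments}\label{sec:optimal}

We first describe the candidate rotation and compare an arbitrary assignment with it. We then state the characterization. Until Section~\ref{sec:unobs}, the designer observes good games. The proofs are collected in Appendix~\ref{app}.

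\subsection{A Rotation and an Identity}

Define $w$ and $u$ by
\begin{equation}\label{eq:wu}
w=\delta\big[a_G(c_G+d_G)+(1-a_G)w\big],\qquad u=\delta(a_Bc_B+w)-w .
\end{equation}
Thus $w$ is a player's continuation value if the team is about to wait on the good task for a good game, after which the continuation value is $d_G$. The number $u$ is the gain from inserting one period on the bad task first. Inserting $L$ such periods gives the value $w+u(1+\delta+\dots+\delta^{L-1})$.

By \eqref{eq:hyp},
\[
w<d_G<\frac{\delta}{1-\delta}\,a_Bc_B=w+\frac{u}{1-\delta}.
\]
Hence $u>0$, and there are a unique integer $N_B\ge0$ and a unique $x\in[0,1)$ such that
\begin{equation}\label{eq:Nx}
d_G=w+u\Big(\sum_{k=1}^{N_B}\delta^{k-1}+x\,\delta^{N_B}\Big).
\end{equation}
Put $\ell=N_B+x$ and $\beta^*=a_G\ell/(1+a_G\ell)$.

A team's \emph{age} in a period is the number of periods since its most recent earlier good game, or $\infty$ if there is none. Sums over ages $k$ run over $\{1,2,\dots\}\cup\{\infty\}$, with $\delta^\infty=0$. The \emph{rotation} $m^*$ assigns the bad task at age $k$ with probability
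\[
p_k=\begin{cases}1,&k\le N_B,\\ x,&k=N_B+1,\\ 0,&k>N_B+1,\end{cases}
\]
and never reshuffles. It requires memory $K=N_B+1$. We equip it with any steady state of its chain.

\begin{example}
Take BBIJ's parameters $\delta=3/5$, $a_G=1/2$, $a_B=3/4$, $c_G=c_B=d_G=1$, and $d_B=1/2$. Then $w=6/7$ and $u=3/28$, so \eqref{eq:Nx} gives $N_B=1$ and $x=5/9$. Hence $\beta^*=7/16$.
\end{example}

Now fix any assignment $m$ and run its chain in steady state over all periods $\tau\in\mathbb Z$. Write $s_\tau$, $t_\tau$, $g_\tau$, and $A_\tau$ for the state, task, game, and age in period $\tau$, and let $I_\tau$ be the indicator of a good game. Let
\[
W_\tau=\E\Big[\sum_{j\ge1}\delta^{j}c_{g_{\tau+j}}\;\Big|\;s_\tau\Big]
\]
be the value of cooperating in all future games without reshuffling. Define
\[
\gamma=\E I_0,\qquad b_k=\Pr(A_0=k,\ t_0=t_B),\qquad
Z=\E\big[(1-\delta^{A_0})\,I_0\,(W_0-d_G)\big].
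\]
Thus $\gamma=a_G(1-\beta(m))$ is the frequency of good games, the $b_k$ divide $\beta(m)$ according to age, and $Z$ is a weighted sum of the slack in the incentive constraints at good games.

\begin{lemma}\label{lem:identity}
For every reactive assignment $m$,
\begin{equation}\label{eq:identity}
\delta^{N_B}\big(\beta(m)-\gamma\ell\big)=\frac{Z}{u}+\sum_k\big(\delta^{N_B}-\delta^{k-1}\big)\big(b_k-\gamma p_k\big).
\end{equation}
\end{lemma}

The left side is a positive multiple of $\beta(m)-\beta^*$. The right side lists the ways to waste time on the bad task: leaving incentives slack, skipping the bad task at an age $k\le N_B$, and assigning it at an age $k>N_B+1$. For a cooperating team none of these terms is negative.\footnote{The wait for a good game can be correlated with the continuation value promised at that game. Pooling the continuations after different good games therefore need not preserve their average value. Lemma~\ref{lem:identity} holds whatever this correlation is.}

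\begin{lemma}\label{lem:bound}
The rotation $m^*$ is fully cooperative, and $\beta(m^*)=\beta^*$. Every fully cooperative $m$ has $\beta(m)\ge\beta^*$. If equality holds, then $W_\tau=d_G$ at every on-path good game, $b_k=\gamma$ for $k\le N_B$, and $b_k=0$ for $k>N_B+1$.
\end{lemma}

\begin{continuance}
Suppose the bad task is drawn independently each period with probability $2/3$. Then $W_\tau=1=d_G$, so $Z=0$, while $\gamma=1/6$ and $b_k=\frac19(\frac56)^{k-1}$. The left side of \eqref{eq:identity} is $11/45$. On the right, $1/45$ comes from skipping the bad task at age one, and $10/45$ comes from assigning it at ages three and above.
\end{continuance}

\subsection{Good Games Are Observed}

The next result is BBIJ's Proposition~4, with the spell on the bad task given by \eqref{eq:Nx}.

\begin{proposition}\label{prop:main}
Suppose that \eqref{eq:hyp} holds and the designer observes good games. Let $\lambda$ be designer-optimal. Every fully cooperative $m\in\supp(\lambda)$ has $r_m=0$ and satisfies the following on the equilibrium path:
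\begin{enumerate}
\item\label{c:indiff} In each good game, every player is indifferent between cooperating and deviating.
\item\label{c:spell} Each good game is followed by $N_B$ periods on the bad task. Given the history at that game, the team then returns to the good task with probability $1-x>0$. Otherwise it returns for sure one period later.
\item\label{c:wait} A team on the good task stays there until a good game arrives.
\end{enumerate}
Moreover, unless some designer-optimal structure consists entirely of fully non-cooperative assignments, all fully non-cooperative assignments in $\supp(\lambda)$ keep their teams on one and the same task.
\end{proposition}

A cooperating assignment with $\beta(m)>\beta^*$ can be replaced by a mix of $m^*$ and $m_B$ that yields the same good cooperation and less bad cooperation. Optimality therefore forces equality in Lemma~\ref{lem:bound}, and the three numbered claims spell out what equality means.

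\subsection{Good Games Are Not Observed}\label{sec:unobs}

A designer who cannot see good games must reward every period on the good task. Counting age from the last such period gives BBIJ's Proposition~5.

\begin{proposition}\label{prop:unobs}
Suppose that \eqref{eq:hyp} holds and the designer does not observe good games. Define $u$, $N_B$, and $x$ as before, but from $w=\delta(a_Gc_G+d_G)$. Then the conclusions of Proposition~\ref{prop:main} hold with claim~\ref{c:wait} omitted, and with claim~\ref{c:spell} applying after each period on the good task.
\end{proposition}

\begin{continuance}
Now $w=9/10$ and $u=9/100$, so $N_B=1$ and $x=5/27$. Cooperating teams spend $32/59$ of their time on the bad task. These values, and those for observed good games, agree with the ones BBIJ report.
\end{continuance}

\section{Concluding Remarks}

The proof shows what each hypothesis does. The two bounds on $d_G$ in \eqref{eq:hyp} make the spell on the bad task positive and finite. The bound on $d_B$ is used only to check that players in the rotation cooperate in bad games. Their continuation value never falls below $w$, so the weaker condition $d_B\le w$ would suffice.

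BBIJ also state, as their Lemma~3, that an optimal structure contains no assignment that cooperates only part of the time. That statement is not part of the two propositions, and we neither use it nor reprove it. Our argument changes only the mass placed on such assignments, so the propositions hold however their value is computed.

\appendix

\section{Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Write $A=A_0$ and $I=I_0$. A good game resets next period's age to one, and otherwise the age rises by one, so $\delta^{A_1-1}=\delta^A+(1-\delta^A)I$. The periods before $0$ determine $A$, and $W_{-1}$ is the expectation of $\delta(c_{g_0}+W_0)$ given those periods. By stationarity, therefore,
\begin{align*}
\E\big[\big(\delta^A+(1-\delta^A)I\big)(W_0-w)\big]
&=\E\big[\delta^{A-1}(W_{-1}-w)\big]\\
&=\E\big[\delta^{A-1}(\delta c_{g_0}+\delta W_0-w)\big].
\end{align*}
Subtracting $\E[\delta^A(W_0-w)]+(d_G-w)\,\E[(1-\delta^A)I]$ from both sides gives
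\begin{equation}\label{eq:braces}
Z=\E\Big[\delta^{A-1}\Big\{\delta\big(c_{g_0}+I d_G+(1-I)w\big)-w\Big\}\Big]-\gamma(d_G-w).
\end{equation}
Condition on the past and on $t_0$. By \eqref{eq:wu}, the expression in braces has mean $0$ on the good task and mean $u$ on the bad task. Also, $d_G-w=u\sum_k\delta^{k-1}p_k$ by \eqref{eq:Nx}. Hence
\[
Z/u=\sum_k\delta^{k-1}(b_k-\gamma p_k).
\]
Since $\sum_k(b_k-\gamma p_k)=\beta(m)-\gamma\ell$, this is \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
Note that $\beta(m)-\gamma\ell=(1+a_G\ell)(\beta(m)-\beta^*)$ for every $m$.

Under $m^*$, each good game is followed by $N_B$ periods without one. So each age $k\le N_B+1$ has probability $\gamma$, and $b_k=\gamma p_k$ for all $k$. Summing gives $\beta(m^*)=\gamma\ell$, so $\beta(m^*)=\beta^*$ and $\gamma>0$. Then \eqref{eq:identity} gives $Z=0$. The rotation ignores everything before the latest good game, so $W_\tau$ takes the same value at all good games, and that value must be $d_G$. In every state $W_\tau\ge\frac{\delta}{1-\delta}a_Gc_G>d_B$, because $a_Bc_B>a_Gc_G$.

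It follows that cooperating until someone deviates, and playing $N$ forever after, is subgame perfect: a deviation in game $g$ gains $d_g$ and loses $W_\tau\ge d_g$, and $N^n$ is a stage equilibrium. By Property~\ref{p:max}, this profile attains the highest feasible total payoff, and only full cooperation does so. Thus every player-optimal equilibrium under $m^*$ is fully cooperative.

Now let $m$ be any fully cooperative assignment, and consider an on-path good game in period $\tau$. A player who conforms receives at most $c_G+(1-r_m)W_\tau$, since reshuffling shrinks each future benefit by a factor of $1-r_m$ or less. A player who plays $N$ from now on receives $c_G+d_G$ now and, by Properties~\ref{p:dom} and~\ref{p:min}, at least zero in each later game. Therefore
\begin{equation}\label{eq:ic}
c_G+d_G\;\le\;\begin{matrix}\text{best payoff}\\ \text{from deviating}\end{matrix}\;\le\;\begin{matrix}\text{payoff from}\\ \text{conforming}\end{matrix}\;\le\;c_G+(1-r_m)W_\tau .
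\end{equation}
In particular, $W_\tau\ge d_G$, and so $Z\ge0$.

Each term of the sum in \eqref{eq:identity} is also nonnegative. For $k\le N_B$, the first factor is negative, and the second is nonpositive because $b_k\le\Pr(I_{-k}=1)=\gamma$. For $k=N_B+1$, the first factor is zero. For $k>N_B+1$, including $k=\infty$, the first factor is positive and the second is $b_k\ge0$. Hence $\beta(m)\ge\beta^*$. Equality forces $Z$ and every term of the sum to vanish. As $1-\delta^{A_0}>0$, this gives the stated conditions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $m\in\supp(\lambda)$ be fully cooperative, and suppose that $\beta(m)>\beta^*$. Move the fraction $(1-\beta(m))/(1-\beta^*)<1$ of its teams to $m^*$ and the rest to $m_B$. The mass on the good task is unchanged, and all of it still cooperates. The mass on the bad task is unchanged, but part of it no longer cooperates. Since $V_B<0$, the social value rises, a contradiction. So $\beta(m)=\beta^*$, and the equality conditions of Lemma~\ref{lem:bound} hold.

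Good games occur on the path because $\beta^*<1$, and $W_\tau=d_G$ at each of them. Then \eqref{eq:ic} forces $r_m=0$ and holds with equality throughout. This proves claim~\ref{c:indiff}.

For $k\le N_B$, the event $\{A_0=k,\ t_0=t_B\}$ is contained in $\{I_{-k}=1\}$, and both have probability $\gamma$. So every good game is followed by $N_B$ periods on the bad task. Since $b_k=0$ for $k>N_B+1$, the good task is always assigned at those ages. A team on the good task has age at least $N_B+1$, so if no good game arrives it is assigned the good task again. This proves claim~\ref{c:wait}, and shows that each spell on the bad task lasts $N_B$ or $N_B+1$ periods.

Fix an on-path history at a good game, and let $y$ be the conditional probability of the longer spell. After the spell, the team waits for a good game at which the continuation value is $d_G$, and this prospect is worth $w$. Hence
\[
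d_G=W_\tau=w+u\Big(\sum_{k=1}^{N_B}\delta^{k-1}+y\,\delta^{N_B}\Big),
\]
and \eqref{eq:Nx} gives $y=x$. This proves claim~\ref{c:spell}.

For the last assertion, suppose that no structure consisting entirely of fully non-cooperative assignments is optimal. A mix of $m_G$ and $m_B$ is feasible and has value zero, so $\lambda$ has positive value, and some $\widehat m\in\supp(\lambda)$ has $v(\widehat m)>0$. Suppose the fully non-cooperative assignments in $\supp(\lambda)$ together place mass at least $\varepsilon>0$ on each task. Remove them and add mass $\varepsilon$ to $\widehat m$. The added mass covers at most $\varepsilon$ of either task, so the remainder can be covered by $m_G$ and $m_B$. The value rises by $\varepsilon\,v(\widehat m)$, a contradiction. Those assignments therefore use only one task among them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unobs}]
Let $I_\tau$ now be the indicator of $t_\tau=t_G$, and count age from the most recent earlier period with $I_\tau=1$. The rotation then depends only on past tasks, so it is available to the designer. We have $\gamma=1-\beta(m)$, so we put $\beta^*=\ell/(1+\ell)$, which gives $\beta(m)-\gamma\ell=(1+\ell)(\beta(m)-\beta^*)$. The preceding proofs apply with ``period on the good task'' as the event that resets the age, once we check three facts.

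First, $w=\delta(a_Gc_G+d_G)<d_G$ by \eqref{eq:hyp}, so $N_B$ and $x$ are well defined.

Second, on the good task the expression in braces in \eqref{eq:braces} has mean $\delta(a_Gc_G+d_G)-w=0$. Equivalently, $w$ is the value of a period on the good task that is followed by continuation value $d_G$.

Third, a fully cooperative $m$ has $W_\tau\ge d_G$ in every on-path period on the good task. Indeed, a good game arrives in such a period with probability $a_G>0$, and then \eqref{eq:ic} applies. Future assignments do not depend on whether it arrived, so $W_\tau$ is the same if it does not.
\end{proof}

\end{document}
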